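# Confidence intervals through random forests in finite population sampling, with no condition on the trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Random forests are increasingly used to assist the estimation of finite population totals. The accompanying confidence intervals are justified by assuming that the fitted forest converges to a nonrandom function. We remove this assumption. We first show that, when each tree uses a fixed fraction of the sample, the out-of-bag estimator can have a non-normal limit. We then construct a confidence interval by reweighting the fitted trees along a one-dimensional path. With expected sample size $n$ and $B$ trees, its coverage error is $O(n^{-1/2}+B^{-1/3})$, uniformly over all bounded populations and all bounded learning algorithms. The splitting rule, the size of the terminal nodes and the number of predictors are arbitrary. The length of the interval is controlled by the true standard error of the forest estimator. If the forest does converge, the interval is asymptotically the oracle normal-based interval. The results are proved for Poisson sampling and transferred to simple random, stratified and rejective sampling by discarding a vanishing fraction of the sample.

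## 1 Introduction

Model-assisted estimation, which goes back at least to Cassel et al. (1976), uses a prediction method to gain precision while relying on the sampling design alone for validity; see Breidt and Opsomer (2017) for a review. For random forests (RF), this aim has only partly been met, because the available confidence intervals also rely on properties of the algorithm that the statistician cannot check.

Let $U=\{1,\dots,N\}$ be a finite population, and let $t_y=\sum_{k\in U}y_k$ be the total of interest. A vector $\mathbf x_k$ is known for every unit. The values $y_k$ are fixed and are observed on a sample $S$, with membership indicators $I_k$ and inclusion probabilities $\pi_k$. For nonrandom predictions $m_k$, the difference estimator
$$\widehat t_{dif}=\sum_{k\in U}m_k+\sum_{k\in S}\frac{y_k-m_k}{\pi_k}\tag{1}$$
is design-unbiased. The usual way to justify fitted predictions is to prove that the resulting estimator is asymptotically equivalent to (1).

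Dagdoug, Goga and Haziza (2023) did this for the forests of Breiman (2001). They require terminal nodes of size at least of order $n^u$ with $u>1/2$, and they assume that the forest built on sample partitions approaches the one built on population partitions. Their simulations show poor coverage when the nodes are small. An, Dagdoug, Haziza and Tillé (2026), building on Lu et al. (2025), treat general learners through cross-fitting, under mean square convergence of the predictions to a nonrandom function. Fava (2026) proves normality of nonregular cross-fitted estimators under a locality condition.

Sanguiao Sande and Zhang (2021) showed that averaging over training subsamples gives an exactly design-unbiased estimator for any learner. Related out-of-bag estimators are used in randomized experiments (Wager et al., 2016; Wu and Gagnon-Bartsch, 2018). As Riaño (2026) records, interval estimation with design-based coverage for the averaged estimator has remained open. One can obtain normality by changing the estimator, for instance by keeping a single split or by refitting sequentially as in Luedtke and van der Laan (2016). The resulting interval is then no longer based on the forest that was fitted.

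In this paper, we solve the interval problem for any fixed subsampling fraction below one. The only condition on the learner is that its predictions are bounded, which is automatic for trees when the survey variable is bounded. Equivalence with (1) and asymptotic normality can both fail in this generality, and the construction uses neither.

The construction draws on several existing ideas. Tilting resampling probabilities along an estimated influence direction is due to Efron (1981), and van der Laan and Gruber (2016) update such a direction continuously. Conditioning on the trajectories of a vector field underlies the stratification method of Davydov et al. (1998) and the sampler of Rotskoff and Vanden-Eijnden (2019). Randomly placed windows on a trajectory appear in Neal (1994). The proof follows the pattern of Stein (1972), starting from integration by parts for Bernoulli variables (Privault, 2008). The first-derivative bound in Lemma 1 is a form of the stability of bagging established by Soloff et al. (2024).

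Section 2 describes the forests. Section 3 presents the estimator, the failure of normality and the new interval. Section 4 states the main results, Section 5 treats fixed-size designs, and Section 6 concludes. Proofs not given in the text are in the Appendix.

## 2 Regression trees and random forests

A *learner* assigns a prediction function $\widehat m_J$ to each set $J\subset U$. It may use the values $\{y_k\}_{k\in J}$, all the auxiliary and design information, and an independent random seed, which we leave out of the notation. We call $\widehat m_J$ a tree, although its form plays no role.

Fix $\rho\in(0,1)$. Draw independent Bernoulli($\rho$) variables $\psi_k$, independently of $S$, and grow a tree on the *bag* $J=\{k\in S:\psi_k=1\}$. Its residuals are $r_k=y_k-\widehat m_J(\mathbf x_k)$. A forest consists of $B$ such trees, independent given $S$. A superscript $b$ refers to the $b$th tree.

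**Remark 2.1.** Subsampling of a fixed size, such as $n'=\lfloor0.63n\rfloor$, is obtained by taking $\rho>0.63$ and letting the learner keep $n'$ units of $J$ at random. In the exponentially unlikely event that $|J|<n'$, it keeps them all. The Poisson bootstrap corresponds to $\rho=1-e^{-1}$, with the positive multiplicities drawn by the learner. Hyper-parameters may be fixed in advance or tuned within each bag.

## 3 Model-assisted estimation: Out-of-bag forests

Until Section 5, the design is Poisson sampling: the $I_k$ are independent. We write
$$n=\sum_{k\in U}\pi_k,\qquad \tau=\frac N{\sqrt n},\qquad a_k=\frac1{\pi_k}-1,\qquad \beta=\frac1{1-\rho}.$$
The symbols $\mathbb P$, $\mathbb E$ and $\mathbb V$ refer to the design together with the randomization of the procedure.

### 3.1 Point estimation

Given a bag and its tree, $S\setminus J$ is a Poisson sample from $U\setminus J$ with probabilities $\widetilde\pi_k=(1-\rho)\pi_k/(1-\rho\pi_k)$. Hence
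$$\widehat t_{tree}=\sum_{k\in J}y_k+\sum_{k\in U\setminus J}\widehat m_J(\mathbf x_k)+\sum_{k\in S\setminus J}\frac{r_k}{\widetilde\pi_k}\tag{2}$$
is unbiased for $t_y$. So is the forest estimator $\widehat t_B=B^{-1}\sum_b\widehat t^{\,b}_{tree}$, which is the estimator of Sanguiao Sande and Zhang (2021) for this design. As $B\to\infty$, it converges to
$$\widehat t_\infty=\mathbb E(\widehat t_{tree}\mid S)=\sum_{k\in U}f_k+\sum_{k\in S}\frac{y_k-f_k}{\pi_k},\tag{3}$$
where $f_k=\mathbb E\{\widehat m_J(\mathbf x_k)\mid S,\ k\notin J\}$ is the out-of-bag prediction. Note that $f_k$ does not depend on $I_k$.

The natural variance estimator is $\widehat{\mathbb V}=\sum_{k\in S}a_k(y_k-f_k)^2/\pi_k$. Although its residuals are not overfitted, normal-based inference can fail for very simple forests. Let $\Phi$ be the standard normal distribution function.

**Proposition 3.1.** *Let two binary predictors be independent in the population, each with mean $1/3$, and let $y_k=x_{k1}+x_{k2}-1$. Let $\pi_k=n/N$, with $n\to\infty$ and $n/N\to0$. Grow CART trees, trying both predictors at each node, with minimal node size $\lceil0.3\rho n\rceil$. Put $\kappa=\sqrt{\rho/(1-\rho)}$ and $h(x)=2\Phi(\kappa x)-1$. Then*
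$$\left(\frac{\widehat t_\infty-t_y}{\tau},\frac{\widehat{\mathbb V}}{\tau^2}\right)\xrightarrow{\ \mathcal L\ }\left(\frac{\xi_1-\xi_2h(\xi_2)+h'(\xi_2)}3,\frac{1+h(\xi_2)^2}9\right),$$
*where $\xi_1,\xi_2$ are independent standard normal variables. The first component is not normal. The limit $T$ of $(\widehat t_\infty-t_y)/\widehat{\mathbb V}^{1/2}$ satisfies*
$$\liminf_{x\to\infty}\mathbb P(T\le-x)/\Phi(-x)\ge2.$$

### 3.2 Interval estimation

Attach to each tree two vectors indexed by $k\in S$:
$$V_k=\frac{\beta^2a_k(1-\psi_k)r_k}{\tau},\qquad W_k=\frac{(1-\psi_k)r_k}{\tau\widetilde\pi_k}.$$
Choose a window length $K\ge1$. The interval is computed as follows.

1. Form the $B\times B$ matrices
$$A_{bb'}=\mathbf 1_{b\ne b'}\sum_{k\in S}(\psi_k^b-\rho)V_k^{b'},\qquad G_{bb'}=\sum_{k\in S}W_k^bV_k^{b'}.$$

2. For $s\in[-K,K]$, solve the differential equation in $\mathbb R^B$
$$\dot c(s)=q(s),\qquad c(0)=0,\qquad q_b(s)=\frac{\exp\{(Ac(s))_b\}}{\sum_{b'}\exp\{(Ac(s))_{b'}\}},$$
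and put
$$\widehat t(s)=\sum_{b=1}^Bq_b(s)\left\{\widehat t^{\,b}_{tree}+\tau\,(Gc(s))_b\right\}.\tag{4}$$

3. Draw $X$ uniformly on $(0,K)$, independently of everything else. For a candidate total $t$, put
$$p_t(s)=\exp\left\{-\int_0^s\frac{\widehat t(u)-t}{\tau}\,du\right\},\qquad \widehat P(t)=\frac{\int_{-X}^0p_t(s)\,ds}{\int_{-X}^{K-X}p_t(s)\,ds}.\tag{5}$$

4. Report $CI_\alpha=\{t:\alpha/2\le\widehat P(t)\le1-\alpha/2\}$.

The equation in Step 2 has a bounded Lipschitz right-hand side, so it has a unique solution. Since $p_t(s)=p_0(s)e^{ts/\tau}$, the function $\widehat P$ decreases continuously and strictly from 1 to 0. Thus $CI_\alpha$ is always a nonempty bounded interval. No tree is refitted.

The motivation is as follows. The path starts at $\widehat t(0)=\widehat t_B$ and follows the estimate as the sample is reweighted in the direction of its own current residuals. The estimation error acts as minus the logarithmic derivative of the design probability along this path. The position of the observed sample on the path therefore has approximately the density $p_{t_y}$, up to normalization, and (5) is its probability transform. A straight path gives a normal density. A curved path records the departure from normality.

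## 4 Asymptotic properties

We make the following assumptions.

**(H1)** All values $y_k$ and all predictions $\widehat m_J(\mathbf x_k)$ lie in $[-1,1]$.

**(H2)** There is a constant $\lambda>0$ such that $\pi_k\ge\lambda n/N$ for all $k\in U$.

For trees, (H1) amounts to rescaling a bounded survey variable. Assumption (H2) allows the sampling fraction to vanish. The first two results are finite-sample bounds, expressed through
$$\Delta=e^{CK^2}\left(n^{-1/2}+B^{-1/3}\right),$$
where the constant $C$ depends only on $\lambda$ and $\rho$.

**Result 4.1 (coverage).** *Under (H1) and (H2), for every population, every learner and every $K\ge1$,*
$$\sup_{0<\gamma<1}\left|\mathbb P\{\widehat P(t_y)\le\gamma\}-\gamma\right|\le\Delta.$$
*In particular, $|\mathbb P(t_y\in CI_\alpha)-(1-\alpha)|\le2\Delta$.*

Both one-sided error rates are thus asymptotically exact, and no lower bound on the variance is needed. For fixed $K$ and $B\ge n^{3/2}$, the error has the Berry–Esseen order $n^{-1/2}$. For $K^2=o(\log n)$ and the same $B$, it is at most $n^{-1/2+o(1)}$.

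Coverage alone could be achieved with an uninformative interval. The next result shows that $CI_\alpha$ retains the precision gained by averaging the trees.

**Result 4.2 (length).** *Under (H1) and (H2), for all $\alpha,\eta\in(0,1)$, with probability at least $1-\eta-\Delta$,*
$$\operatorname{length}(CI_\alpha)\le\frac{40\{1+\log(2/\alpha)\}}{\eta^{3/2}}\left\{\mathbb V^{1/2}(\widehat t_B)+\frac\tau K\right\}.$$

The factor in front is universal, and $\tau/K=o(N/\sqrt n)$ when $K\to\infty$. If the forest converges, the factor can be replaced by the normal one. Consider a sequence of populations, designs and learners with $\lambda$ and $\rho$ fixed. For nonrandom $m_k\in[-1,1]$, put
$$\delta=\frac1N\sum_{k\in U}\mathbb E(f_k-m_k)^2.$$

**Result 4.3 (efficiency).** *Assume (H1), (H2) and $\liminf\mathbb V(\widehat t_{dif})/\tau^2>0$. Let $n,B\to\infty$ and $\delta\to0$. Let $K\to\infty$ with $K^2=o\{\log\min(n,B,1/\delta)\}$. Then the endpoints of $CI_\alpha$ are*
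$$\widehat t_{dif}\pm\left\{\Phi^{-1}(1-\alpha/2)+o_{\mathbb P}(1)\right\}\mathbb V^{1/2}(\widehat t_{dif}).$$

If the $y_k$ are independent realizations of a model with means $m_k$ and variances $\sigma_k^2$, the model expectation of $\mathbb V(\widehat t_{dif})$ is $\sum_ka_k\sigma_k^2$. This is the lower bound of Godambe and Joshi (1965). Convergence of the forest is used only for this statement about efficiency.

## 5 A thinning procedure for fixed-size designs

Let $U$ be divided into strata $U_1,\dots,U_L$, sampled independently. In stratum $j$, use rejective sampling: Poisson sampling with parameters $p_k\in(0,1)$, conditioned on the size $n_j=\sum_{k\in U_j}p_k$. Equal $p_k$ give simple random sampling without replacement. Put $d_j=\sum_{k\in U_j}p_k(1-p_k)$.

**Proposition 5.1.** *Let $\omega\in(0,1)$ and $\pi_k=(1-\omega)p_k/(1-\omega p_k)$. Without using the $y_k$, one can extract from the sample a subsample whose law is within total variation distance*
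$$\Delta'=\sum_{j=1}^L\exp\{-\omega^2d_j^2/(2n_j)\}$$
*of Poisson sampling with probabilities $\pi_k$.*

*Proof.* In stratum $j$, draw $M_j$ from the law of the size of the target Poisson sample. The odds of the $\pi_k$ and of the $p_k$ are proportional, so the two Poisson designs have the same law given their size. The law of independent Bernoulli variables given their sum is stochastically increasing in that sum (Efron, 1965; see also Broman et al., 2012). By Strassen (1965), stochastically ordered laws have a monotone coupling. When $M_j\le n_j$, this coupling yields a subset of the observed sample with the required law. Finally, $n_j-\mathbb EM_j\ge\omega d_j$, and Chernoff's bound gives
$$\mathbb P(M_j>n_j)\le\exp\{-(n_j-\mathbb EM_j)^2/(2n_j)\}.\qquad\square$$

Under stratified simple random sampling, one simply keeps $\min(M_j,n_j)$ units at random in stratum $j$.

For the interval computed on the subsample, Results 4.1 and 4.2 hold with $\Delta+\Delta'$ in place of $\Delta$, and Result 4.3 holds if $\Delta'\to0$. The variances and $\delta$ then refer to the Poisson design. If $L$ is fixed and each $d_j$ is of order $n$, a suitable $\omega$ of order $\sqrt{(\log n)/n}$ gives $\Delta'=O(n^{-1/2})$. Since $a_k=(1/p_k-1)/(1-\omega)$, thinning multiplies the benchmark $\sum_k(1/p_k-1)\sigma_k^2$ by only $1+O(\omega)$.

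## 6 Final remarks

A forest grown on a fixed fraction of the sample supports asymptotically exact design-based inference, whatever its trees do. Some resampling is necessary. For example, take $\pi_k=1/2$, $y_k=0$ and $\widehat m_J\equiv(-1)^{|J|}$. The leave-one-out version of (3), which corresponds to $\rho=1$, then equals $(-1)^{|S|}N$.

The results have limits. The interval uses one auxiliary random number, the constant in $\Delta$ is not optimized, and we have not studied the choice of $K$ numerically. Fixed-size designs are reached through thinning, so their efficiency is measured against a Poisson variance. Designs with very small strata, multistage designs and nonresponse are not covered.

## Appendix

### Notation and preliminary bounds

The letter $C$ denotes constants depending only on $\lambda$ and $\rho$. Since $K\ge1$, constants and powers of $K$ are absorbed into $e^{CK^2}$. We may assume $K\le\sqrt n$, because otherwise $\Delta\ge1$. The norm $\|\cdot\|$ of a vector or array is the square root of the sum of its squared entries.

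A nonnegative random variable is called *moderate* if its $m$th moment is at most $\exp(C_mK^2)$ for every $m\ge1$, with $C_m$ depending only on $m,\lambda,\rho$. The letter $\Gamma$ denotes a moderate variable that may change from line to line. Sums, products, positive powers and conditional expectations of moderate variables are moderate.

By (H1) and (H2), there is a constant $C_0$ such that
$$|V_k|\le C_0(1-\pi_k)/\sqrt n,\qquad |W_k|\le C_0/\sqrt n.\tag{6}$$
Since $\mathbb Ee^{u|S|}\le\exp\{n(e^u-1)\}$ and $K^2\le n$, the variable $\exp(CK^2|S|/n)$ is moderate. Put
$$z=\frac{\widehat t_{tree}-t_y}{\tau}=\frac1\tau\sum_{k\notin J}\left(\frac{I_k}{\widetilde\pi_k}-1\right)r_k.\tag{7}$$
Given the bag and its tree, the summands are independent, centered and bounded by $C/\sqrt n$, with total variance at most $C$. Hence $\mathbb Ee^{uz}\le\exp(Cu^2e^{C|u|/\sqrt n})$, and $e^{CK|z|}$ is moderate.

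We now define the version of (4) for infinitely many trees. Fix $S$. For $\theta\in\mathbb R^S$, let $E_\theta$ denote expectation over one tree when the $\psi_k$, $k\in S$, are independent with means
$$\rho_k=\frac{\rho e^{\theta_k}}{1-\rho+\rho e^{\theta_k}}.$$
The likelihood ratio $L_\theta$ with respect to $\theta=0$ is proportional to $\exp\langle\theta,\psi-\rho\rangle$. By Jensen's inequality it is at most this quantity, so Hoeffding's lemma gives
$$E_0L_\theta^m\le\exp(m^2\|\theta\|^2/8).\tag{8}$$
With $e^\theta$ taken coordinatewise, define
$$v_S(\theta)=E_\theta V,\qquad Z_S(\theta)=E_\theta\{z+\langle e^\theta-1,W\rangle\},\qquad H_S=(v_S,Z_S).$$
Let $\theta(s)$ solve $\dot\theta=v_S(\theta)$ with $\theta(0)=0$, and put
$$\zeta_S(s)=Z_S(\theta(s)),\qquad |s|\le K.$$
By (6), the path stays in the box $\Theta=\{\theta:\max_k|\theta_k|\le C_0K/\sqrt n\}$. On $\Theta$, the $\rho_k$ are bounded away from 0 and 1, and the right side of (8) is bounded by a moderate variable. We drop the subscript $S$ when no confusion can arise.

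### Four lemmas

**Lemma 1.** *For any square-integrable vector-valued function $T$ of a tree, $\theta\in\Theta$ and $j\le3$,*
$$\|\nabla^jE_\theta T\|\le C(E_\theta\|T\|^2)^{1/2}.\tag{9}$$
*Consequently, uniformly on $\Theta$,*
$$\|v\|+\|\nabla v\|\le C\sqrt{|S|/n},\qquad\|\nabla v_k\|\le C/\sqrt n,\qquad\|\nabla^jH\|\le\Gamma.$$

*Proof.* Let $\chi_k=(\psi_k-\rho_k)/\sqrt{\rho_k(1-\rho_k)}$. Differentiating the product measure shows that $\partial_{k_1}\cdots\partial_{k_j}E_\theta T$ is a bounded multiple of $E_\theta(T\prod_{k\in D}\chi_k)$, where $D=\{k_1,\dots,k_j\}$. Each set $D$ arises from at most 27 tuples, and the products are orthonormal. Bessel's inequality gives (9), and (6) gives the bounds on $v$.

For $E_\theta z$, use $E_\theta z^2\le(E_0L_\theta^2\,E_0z^4)^{1/2}\le\Gamma$. For $\langle e^\theta-1,E_\theta W\rangle$, use the product rule: $\|e^\theta-1\|\le CK\sqrt{|S|/n}$, and the derivatives of $e^\theta-1$ are diagonal arrays with bounded entries. $\square$

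The next lemma expresses the deletion of a sampled unit as a derivative.

**Lemma 2.** *Let $k\in S$, $\theta\in\Theta$ and $\beta_k=1/(1-\rho_k)$. Omitting the $k$th coordinate of $v_S$,*
$$H_{S\setminus k}(\theta_{-k})=H_S(\theta)-\beta_k\partial_kH_S(\theta).\tag{10}$$
*Moreover, $\exp(CK\|\zeta_S\|_\infty)$ and $\max_{k\in S}\exp(CK\|\zeta_{S\setminus k}\|_\infty)$ are moderate.*

*Proof.* A tree from $S\setminus k$ is a tree from $S$ conditioned on $\psi_k=0$, and
$$E_\theta(T\mid\psi_k=0)=E_\theta T-\beta_k\operatorname{Cov}_\theta(T,\psi_k).$$
For such a tree, deleting $k$ leaves $V_l$ and $W_l$ unchanged for $l\ne k$ and replaces $z$ by $z-W_k$. Since $\partial_kv=\operatorname{Cov}_\theta(V,\psi_k)$, this proves (10) for $v$.

With $g=z+\langle e^\theta-1,W\rangle$, we have
$$Z_{S\setminus k}=E_\theta(g-e^{\theta_k}W_k\mid\psi_k=0),\qquad\partial_kZ_S=\operatorname{Cov}_\theta(g,\psi_k)+e^{\theta_k}E_\theta W_k.$$
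As $W_k=0$ when $\psi_k=1$, we have $E_\theta(W_k\mid\psi_k=0)=\beta_kE_\theta W_k$. This proves (10) for $Z$.

These expressions also bound $|Z_S|$ and $|Z_{S\setminus k}|$ by $C(E_\theta|z|+1+K|S|/n)$. The last claim follows from
$$\exp(CKE_\theta|z|)\le E_\theta e^{CK|z|}\le(E_0L_\theta^2\,E_0e^{2CK|z|})^{1/2}.\qquad\square$$

For a continuous function $\zeta$ on $[-K,K]$, put $R(\zeta)=\exp\{CK(K+\|\zeta\|_\infty)\}$. Call a functional $F$ *regular* if, for each $\zeta$, there is a linear functional $F'_\zeta$ of norm at most $R(\zeta)$ such that, for all continuous $\phi$,
$$|F(\zeta+\phi)-F(\zeta)-F'_\zeta(\phi)|\le R(\zeta)R(\zeta+\phi)\|\phi\|_\infty^2.$$
The following integration by parts formula is the main step.

**Lemma 3.** *If $F$ is regular and $\zeta=\zeta_S$, then*
$$\left|\mathbb E\{F'_\zeta(\dot\zeta)-\zeta(0)F(\zeta)\}\right|\le e^{CK^2}/\sqrt n.$$

*Proof. Step 1: an exact identity.* By (3),
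$$\zeta(0)=\tau^{-1}\sum_{k\in U}(I_k/\pi_k-1)(y_k-f_k).$$
The $k$th term has mean zero after multiplication by $F(\zeta_{S\setminus k})$, because neither this factor nor $f_k$ depends on $I_k$. Also, $v_k(0)=\beta a_k(y_k-f_k)/\tau$ for $k\in S$. Therefore
$$\mathbb E\{\zeta(0)F(\zeta)\}=\mathbb E\sum_{k\in S}\frac{v_k(0)}\beta\{F(\zeta_S)-F(\zeta_{S\setminus k})\}.\tag{11}$$

*Step 2: the influences are square summable.* Put
$$\iota_k=n^{-1/2}+\sup_{|s|\le K}\{\|\partial_kH(\theta(s))\|+\|\partial_k\nabla H(\theta(s))\|\}.$$
For $j=0,1$,
$$\sup_s\|\partial_k\nabla^jH(\theta(s))\|\le\|\partial_k\nabla^jH(0)\|+\int_{-K}^K\|\partial_k\nabla^{j+1}H(\theta(s))\|\,\|v(\theta(s))\|\,ds.$$
Squaring, summing over $k$ and applying Lemma 1 gives
$$\sum_{k\in S}\iota_k^2\le\Gamma.\tag{12}$$

*Step 3: the effect of deleting one unit.* Fix $k\in S$. In this step $\Gamma$ depends on neither $k$ nor $s$. Each use of Gronwall's inequality costs the moderate factor $\exp(CK\sqrt{|S|/n})$. Unless indicated otherwise, derivatives are evaluated at $\theta(s)$.

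Let $u$ solve $\dot u=(\nabla v)u$, with $u(0)$ the $k$th basis vector, and put $Y_k(s)=(\nabla Z)u(s)$. Then $\|u\|\le\Gamma$, and the bound on $\nabla v_k$ gives $|u_k-1|\le\Gamma/\sqrt n$. Let $\Pi$ set the $k$th coordinate to zero, and put $\bar u=\Pi u$. Then
$$\dot{\bar u}=\Pi\{(\nabla v)\bar u+u_k\partial_kv\},\qquad\bar u(0)=0,\qquad Y_k=(\nabla Z)\bar u+u_k\partial_kZ.\tag{13}$$
Thus $\|\bar u\|+|Y_k|\le\Gamma\iota_k$.

Let $\theta^k(s)$ be the path of the sample $S\setminus k$, and put $d=\theta^k-\theta_{-k}$, completed by $d_k=0$. Then $\theta+d\in\Theta$. By (10),
$$\dot d=v_{S\setminus k}(\theta^k)-v_{S\setminus k}(\theta_{-k})-\beta_k\Pi\partial_kv.$$
Lemma 1 applied to $S\setminus k$ and Gronwall's inequality give $\|d\|\le\Gamma\iota_k$.

Taylor's formula on the convex set $\Theta$ gives
$$\|H(\theta+d)-H(\theta)-(\nabla H)d\|\le\Gamma\|d\|^2,$$
$$\|\partial_kH(\theta+d)-\partial_kH(\theta)\|\le\iota_k\|d\|+\Gamma\|d\|^2.$$
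In addition, $|\beta_k-\beta u_k|\le\Gamma/\sqrt n\le\Gamma\iota_k$. Applying (10) at $\theta+d$, we obtain
$$H_{S\setminus k}(\theta^k)-H_S(\theta)=(\nabla H)d-\beta u_k\partial_kH+O(\Gamma\iota_k^2),\tag{14}$$
again with the $k$th coordinate of $v$ omitted.

The $v$-component of (14), together with (13), shows that $d+\beta\bar u$ has derivative $\Pi(\nabla v)(d+\beta\bar u)+O(\Gamma\iota_k^2)$. It starts at zero, so $\|d+\beta\bar u\|\le\Gamma\iota_k^2$. The $Z$-component of (14) now gives
$$\|\zeta_{S\setminus k}-\zeta_S+\beta Y_k\|_\infty\le\Gamma\iota_k^2.\tag{15}$$

*Step 4: summation.* By (12) and (15), $\|\zeta_{S\setminus k}-\zeta_S\|_\infty\le\Gamma\iota_k$. Regularity and Lemma 2 then yield
$$F(\zeta_S)-F(\zeta_{S\setminus k})=\beta F'_\zeta(Y_k)+O(\Gamma\iota_k^2).$$
The function $v(\theta(s))$ solves the same linear equation as $u$, with initial value $v(0)$. By linearity, $\sum_kv_k(0)Y_k=\dot\zeta$. Substitute these two facts into (11). By (6) and (12), the remainder is at most $\mathbb E\Gamma/\sqrt n$. $\square$

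**Lemma 4.** *The variable*
$$\varepsilon=\int_{-K}^K\left|\frac{\widehat t(s)-t_y}{\tau}-\zeta(s)\right|ds$$
*satisfies $(\mathbb E\varepsilon^2)^{1/2}\le e^{CK^2}(n^{-1/2}+B^{-1/3})$.*

*Proof.* Write $\Gamma^*$ for a nonnegative variable whose $L^m$ norm is at most $\exp(C_{m,a}K^2)B^a$ for every $m\ge1$ and $a>0$. This class is closed under sums and products. By taking high moments, we see that it contains the maximum of any $B^2$ uniformly moderate variables. Below, $\Gamma^*$ may depend on $s$, but its constants do not. Its integral over $s$ is then in the same class, by Minkowski's inequality.

Let $L_b$ be the value of $L_{\theta(s)}$ at tree $b$, let $\bar L$ be the average of the $L_b$, and put $q_b^\circ=L_b/(B\bar L)$. Then $q_b^\circ\propto\exp\ell_b^\circ$, where $\ell_b^\circ=\langle\theta(s),\psi^b-\rho\rangle$. Let $T$ be a vector-valued function of $S$ and a tree, with moderate norm. Since $\sum_b|q_b^\circ-L_b/B|=|\bar L-1|$,
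$$\Big\|\sum_bq_b^\circ T^b-E_{\theta(s)}T\Big\|\le|\bar L-1|\max_b\|T^b\|+\Big\|\frac1B\sum_bL_bT^b-E_{\theta(s)}T\Big\|\le\frac{\Gamma^*}{\sqrt B}.\tag{16}$$
The last step uses (8) and, conditionally on $S$, the Marcinkiewicz–Zygmund inequality. For independent and identically distributed centered vectors in a Hilbert space and $m\ge2$, this inequality gives $\mathbb E\|B^{-1}\sum_b\xi_b\|^m\le C_mB^{-m/2}\mathbb E\|\xi_1\|^m$.

Given $S$ and tree $b'$, Hoeffding's lemma bounds the expectation of $e^{uA_{bb'}}$ by $\exp(Cu^2|S|/n)$. Hence, with $A_*=\max|A_{bb'}|$, the variable $e^{2KA_*}$ is of type $\Gamma^*$.

Fix $b$, condition on $S$ and tree $b$, and repeat (16) with $T^{b'}=A_{bb'}$. For $b'\ne b$, the conditional mean of $L_{b'}A_{bb'}$ is $\langle v(\theta(s)),\psi^b-\rho\rangle=\dot\ell_b^\circ$. The missing diagonal term contributes $|\dot\ell_b^\circ|/B$, and $|\dot\ell_b^\circ|$ is moderate. Taking the maximum over $b$ gives
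$$\|Aq^\circ-\dot\ell^\circ\|_\infty\le\Gamma^*/\sqrt B.$$
The actual log-weights $\ell=Ac$ satisfy $\dot\ell=Aq$ and $\ell(0)=\ell^\circ(0)=0$. Differentiating the normalized exponential gives $\|q-q^\circ\|_1\le2\|\ell-\ell^\circ\|_\infty$. By Gronwall's inequality,
$$\|q-q^\circ\|_1\le2e^{2KA_*}\int_{-K}^K\|Aq^\circ-\dot\ell^\circ\|_\infty\,ds\le\Gamma^*/\sqrt B.$$

Thus (16) holds with $q$ in place of $q^\circ$ for $T=z,V,W$. Integrating the case $T=V$ gives $\|\sum_bc_b(s)V^b-\theta(s)\|\le\Gamma^*/\sqrt B$. By (4),
$$\frac{\widehat t(s)-t_y}\tau=\sum_bq_bz^b+\Big\langle\sum_bq_bW^b,\sum_bc_bV^b\Big\rangle=E_\theta z+\langle E_\theta W,\theta\rangle+O(\Gamma^*/\sqrt B).$$
Finally, $|\langle E_\theta W,e^\theta-1-\theta\rangle|\le CK^2|S|/n^{3/2}$. Integrate over $s$ and take $a=1/6$. $\square$

### Proof of Result 4.1

For any continuous $\zeta$ and $x\in[0,K]$, put
$$p(s)=\exp\Big(-\int_0^s\zeta\Big),\qquad M^-(x)=\int_{-x}^0p,\qquad M^+(x)=\int_0^{K-x}p,\qquad M=M^-+M^+.$$
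On $(0,K)$, the function $\log(M^-/M^+)$ increases from $-\infty$ to $\infty$, with derivative
$$\frac{p(-x)}{M^-(x)}+\frac{p(K-x)}{M^+(x)}\ge K^{-1}e^{-2K\|\zeta\|_\infty}.\tag{17}$$
Let $x_*$ be the point at which $M^-/M=\gamma$. Define
$$\Psi_x(\zeta)=\frac{1-\gamma}K\int_0^xM^-(u)\,du+\frac\gamma K\int_x^KM^+(u)\,du,\qquad F(\zeta)=\min_{0\le x\le K}\Psi_x(\zeta).$$
The minimum is attained at $x_*$.

We first check that $F$ is regular, uniformly in $\gamma$, with $F'_\zeta=(\Psi_{x_*})'_\zeta$. Each $\Psi_x$ is regular, by Taylor's formula for the exponential. Write $R=R(\zeta)R(\zeta+\phi)$. The function $x\mapsto\Psi_x(\zeta+\phi)$ has second derivative at least $1/R$, and its first derivative at $x_*$ is at most $R\|\phi\|_\infty$ in absolute value. Therefore
$$0\le\Psi_{x_*}(\zeta+\phi)-F(\zeta+\phi)\le R^3\|\phi\|_\infty^2/2,$$
which proves regularity after enlarging $C$.

In the direction $\dot\zeta$, the variation of $p(s)$ is
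$$-\{\zeta(s)-\zeta(0)\}p(s)=\dot p(s)+\zeta(0)p(s).\tag{18}$$
The variations of $M^-(x)$ and $M^+(x)$ are thus $1-p(-x)+\zeta(0)M^-(x)$ and $p(K-x)-1+\zeta(0)M^+(x)$. It follows that
$$F'_\zeta(\dot\zeta)-\zeta(0)F(\zeta)=\frac{(1-\gamma)\{x_*-M^-(x_*)\}+\gamma\{M^+(x_*)-K+x_*\}}K=\frac{x_*}K-\gamma.$$
Take $\zeta=\zeta_S$ and put $P^\circ=M^-(X)/M(X)$. Since $\mathbb P(P^\circ\le\gamma\mid S)=x_*/K$, Lemma 3 gives
$$|\mathbb P(P^\circ\le\gamma)-\gamma|\le e^{CK^2}/\sqrt n.\tag{19}$$

Let $\widehat x_*$ be the corresponding point for the path $(\widehat t(s)-t_y)/\tau$. Then $\widehat P(t_y)\le\gamma$ exactly when $X\le\widehat x_*$. The two versions of $\log(M^-/M^+)$ differ by at most $2\varepsilon$, so (17) gives
$$|\widehat x_*-x_*|/K\le2\varepsilon e^{2K\|\zeta\|_\infty}.$$
Take expectations and apply the Cauchy–Schwarz inequality with Lemmas 2 and 4. Together with (19), this proves the first claim. The second follows because $\widehat P(t_y)$ is strictly increasing in $X$ and hence has no atoms. $\square$

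### Proof of Result 4.2

Keep the preceding notation and put
$$Q(x)=\frac1{M(x)}\int_{-x}^{K-x}\zeta^2p,\qquad F_x=\int_{-x}^0\{\zeta^2-Q(x)\}p,\qquad F=\frac1K\int_0^KF_x\,dx.$$
The functional $F$ is regular, by the product and quotient rules and the bound $M\ge Ke^{-K\|\zeta\|_\infty}$.

Let $\mathcal D$ denote variation in the direction $\dot\zeta$. By (18), both $g=p$ and $g=\zeta^2p$ satisfy $\mathcal Dg=\dot g+\zeta(0)g$. Hence
$$(\mathcal D+\partial_x)\int_{-x}^0g=g(0)+\zeta(0)\int_{-x}^0g,\qquad(\mathcal D+\partial_x)\int_{-x}^{K-x}g=\zeta(0)\int_{-x}^{K-x}g.$$
It follows that $(\mathcal D+\partial_x)Q=0$ and
$$(\mathcal D+\partial_x)F_x=\zeta(0)^2-Q(x)+\zeta(0)F_x.$$
Average over $x$, note that $F_0=F_K=0$, and apply Lemma 3:
$$\mathbb EQ(X)\le\mathbb E\zeta(0)^2+e^{CK^2}/\sqrt n\le\mathbb V(\widehat t_B)/\tau^2+K^{-2}.\tag{20}$$
Here we used $\mathbb V(\widehat t_\infty)\le\mathbb V(\widehat t_B)$. We also assumed $e^{CK^2}/\sqrt n\le K^{-2}$; otherwise $\Delta\ge1$ once its constant is enlarged.

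For $u\in\mathbb R$, put
$$\Lambda(u)=\log\int_{-X}^0e^{us}p(s)\,ds-\log\int_0^{K-X}e^{us}p(s)\,ds.$$
Then $|\operatorname{logit}\widehat P(t_y+\tau u)-\Lambda(u)|\le2\varepsilon$ for all $u$. Also, $-\Lambda'(u)=\mu_-(u)+\mu_+(u)$, where $\mu_\pm(u)$ is the mean of $|s|$ under the density proportional to $e^{us}p(s)$ on the corresponding side of the window. The function $\mu_+$ is increasing and $\mu_-$ is decreasing.

Let $p_*$ be the maximum of $p$ on the window, and evaluate $M^\pm$, $M$ and $Q$ at $X$. A density on $[0,\infty)$ bounded by $c$ has mean at least $1/(2c)$. Thus, for all $u$,
$$-\Lambda'(u)\ge\min\{\mu_-(0),\mu_+(0)\}\ge\frac{\min(M^-,M^+)}{2p_*}.$$
Since $\dot p=-\zeta p$, we have $p_*\le M/K+\int_{-X}^{K-X}|\zeta|p\le M(K^{-1}+\sqrt Q)$. Consequently,
$$\operatorname{length}(CI_\alpha)\le\frac{4\tau\{\log(2/\alpha)+2\varepsilon\}(K^{-1}+\sqrt Q)}{\min(P^\circ,1-P^\circ)}.$$
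By Lemma 4, (19) and Markov's inequality, with probability at least $1-\eta-\Delta$ we have
$$\varepsilon\le1/2,\qquad\min(P^\circ,1-P^\circ)\ge\eta/4,\qquad Q\le2\,\mathbb EQ/\eta.$$
The result follows from (20) and $16(1+\sqrt2)<40$. $\square$

### Proof of Result 4.3

Put $e_k=y_k-m_k$ and $\sigma^2=\mathbb V(\widehat t_{dif})/\tau^2=\tau^{-2}\sum_ka_ke_k^2$. We show that the path is nearly straight:
$$\mathbb E\sup_{|s|\le K}\left|\zeta(s)-\frac{\widehat t_{dif}-t_y}\tau-\sigma^2s\right|\le e^{CK^2}(\delta^{1/4}+n^{-1/2}).\tag{21}$$

*Step 1: a polynomial representation.* For $w\in[0,1/\rho]^U$, let $g_k(w)$ be the mean of $\widehat m_J(\mathbf x_k)-m_k$ when $J$ excludes $k$ and contains each $l\ne k$ independently with probability $\rho w_l$. This function is affine in each coordinate and free of $w_k$. At the vector $I$ of sample indicators, $g_k(I)=f_k-m_k$.

Along the path, put $w_k=\rho_k/\rho$ for $k\in S$ and $w_k=0$ otherwise. For $k\in S$, we have $(1-\rho_k)(e^{\theta_k}/\widetilde\pi_k-1)=w_k/\pi_k-1$. Hence (7) gives
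$$\zeta=\frac1\tau\sum_{k\in U}\Big(\frac{w_k}{\pi_k}-1\Big)e_k-g_0(w),\qquad g_0(w)=\frac1\tau\sum_{k\in U}\Big(\frac{w_k}{\pi_k}-1\Big)g_k(w).\tag{22}$$
For $k\in S$,
$$\dot w_k=w_k(1-\rho_k)v_k=\{1+O(K/\sqrt n)\}\,a_k\{e_k-g_k(w)\}/\tau.\tag{23}$$
In particular, $|w_k-I_k|\le CKI_k(1-\pi_k)/\sqrt n$. Coordinates with $\pi_k=1$ are constant and are ignored below.

*Step 2: bounds on the coefficients.* For a function $g$ that is affine in each coordinate, write
$$g(I)=\sum_Dg[D]\prod_{l\in D}\frac{I_l-\pi_l}{\sqrt{\pi_l(1-\pi_l)}},\qquad|g|_u^2=\sum_Du^{|D|}g[D]^2.$$
The variable $g_k(I)$ is the conditional mean, given $I$, of a function of $(I_l\psi_l)_{l\ne k}$ bounded by 2. Conditioning maps the standardized version of $I_l\psi_l$ to that of $I_l$, multiplied by $\{\rho(1-\pi_l)/(1-\rho\pi_l)\}^{1/2}\le\sqrt\rho$. Parseval's identity gives $|g_k|_{1/\rho}^2\le4$.

Fix $u=\rho^{-1/4}$. Since $N^{-1}\sum_k|g_k|_1^2=\delta$, the Cauchy–Schwarz inequality gives $N^{-1}\sum_k|g_k|_{u^2}^2\le2\sqrt\delta$. Furthermore,
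$$g_0[D]=\tau^{-1}\sum_{k\in D}\sqrt{a_k}\,g_k[D\setminus k].$$
Using $a_k/\tau^2\le1/(\lambda N)$ and $(j+1)u^{j+1}\le Cu^{2j}$, we obtain
$$|g_0|_u^2+N^{-1}\sum_{k\in U}|g_k|_u^2\le C\sqrt\delta.\tag{24}$$

*Step 3: bounds along the path.* The exact expansion $g(w)=\sum_{D\subset S}\partial_Dg(I)\prod_{l\in D}(w_l-1)$ and the Cauchy–Schwarz inequality give
$$\sup_sg(w(s))^2\le e^{CK^2|S|/n}\,\Xi(g),\qquad\Xi(g)=\sum_{D\subset S}\{\partial_Dg(I)\}^2\prod_{l\in D}(u-1)(1-\pi_l).\tag{25}$$
As $\partial_Dg(I)$ is independent of $(I_l)_{l\in D}$,
$$\mathbb E\,\Xi(g)=\sum_D(u-1)^{|D|}\sum_{D'\supset D}g[D']^2=|g|_u^2.$$
Thus $\mathbb E\sup_s|g_0(w(s))|\le e^{CK^2}\delta^{1/4}$.

The first sum in (22) equals $(\widehat t_{dif}-t_y)/\tau$ at $s=0$. Put $\nu_k=a_k/(\pi_k\tau^2)$, so that $\nu_k\le C/n$ and $\pi_k\nu_k\le C/N$. By (23), the derivative of that sum is
$$\sum_{k\in S}\nu_ke_k^2-\sum_{k\in S}\nu_ke_kg_k(w)+O(\Gamma/\sqrt n).$$
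The first term has mean $\sigma^2$ and variance at most $C/n$. By (25), the second is bounded, uniformly in $s$, by $\Gamma\{\sum_{k\in S}\nu_k\Xi(g_k)\}^{1/2}$. Since $\Xi(g_k)$ is independent of $I_k$, (24) bounds the expectation of this quantity by $e^{CK^2}\delta^{1/4}$. Integrating in $s$ proves (21).

*Step 4: the endpoints.* Put $d=(\widehat t_{dif}-t)/(\sigma\tau)$. By (21), Lemma 4 and the condition on $K$, the logit of $\widehat P(t)$ differs by $o_{\mathbb P}(1)$, uniformly in $t$, from the logit of
$$\frac{\Phi(d)-\Phi(d-\sigma X)}{\Phi\{d+\sigma(K-X)\}-\Phi(d-\sigma X)}.$$
Both $\sigma X$ and $\sigma(K-X)$ tend to infinity in probability. The ratio therefore tends to $\Phi(d)$, uniformly for bounded $d$. The monotonicity of $\widehat P$ gives the stated endpoints. $\square$

### Proof of Proposition 3.1

The four cells have population proportions $4/9$, $2/9$, $2/9$ and $1/9$. Since $2/9<0.3<1/3$, a tree makes exactly one split with probability tending to one.

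Let $s_1,s_2$ be the in-bag variances of the predictors and $s_{12}$ their covariance. Splitting on predictor $j$ reduces the variance by $(s_j+s_{12})^2/s_j$. The two reductions differ by $(s_1-s_2)\{1-s_{12}^2/(s_1s_2)\}$. With probability tending to one, the tree therefore splits on the predictor with more ones in the bag. Its residual is the other predictor minus $1/3$, up to a uniform $o_{\mathbb P}(1)$.

Put
$$(\xi_{1n},\xi_{2n})=\frac3{2\sqrt n}\sum_{k\in S}\left(x_{k1}+x_{k2}-\tfrac23,\ x_{k1}-x_{k2}\right),$$
and write the same sum over $J$ as $\rho(\xi_{1n},\xi_{2n})+\sqrt{\rho(1-\rho)}\,(\xi_1',\xi_2')$. By the central limit theorem, $(\xi_{1n},\xi_{2n})$ is asymptotically standard normal. So is $(\xi_1',\xi_2')$ given $S$, in probability. From (7) and $n/N\to0$,
$$3z=\xi_{1n}-\kappa\xi_1'-\operatorname{sign}(\kappa\xi_{2n}+\xi_2')(\xi_{2n}-\kappa\xi_2')+o_{\mathbb P}(1).$$
Here the error in the residuals contributes a centered term whose conditional variance, given the tree, tends to zero.

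All terms have bounded second moments, so we may average over the bag. For a standard normal $\xi$, we have $\mathbb E\operatorname{sign}(\kappa x+\xi)=h(x)$ and $\kappa\,\mathbb E\{\xi\operatorname{sign}(\kappa x+\xi)\}=h'(x)$. This gives the first component of the limit. Likewise, uniformly in $k$,
$$y_k-f_k=\frac{1-h(\xi_{2n})}2\left(x_{k1}-\tfrac13\right)+\frac{1+h(\xi_{2n})}2\left(x_{k2}-\tfrac13\right)+o_{\mathbb P}(1),$$
which gives the second.

The variable $-\xi_2h(\xi_2)+h'(\xi_2)$ is nonconstant and bounded above. By Cramér's theorem, a sum of two independent variables is normal only if both are. The first component is therefore not normal.

For the tail bound, let $\epsilon_x=\sup_{|d|\ge x/4}\{|d|-dh(d)+h'(d)\}$, which is $o(1/x)$. Since $1+h^2\le2$, the event $\{T\le-x\}$ contains the two disjoint events
$$\{\pm\xi_2\ge x/4,\ \ \xi_1\mp\xi_2\le-\sqrt2\,x-\epsilon_x\}.$$
Given $(\pm\xi_2-\xi_1)/\sqrt2=u\ge x$, the variable $\pm\xi_2$ is normal with mean $u/\sqrt2$ and variance $1/2$. Each event thus has probability $\{1+o(1)\}\Phi(-x)$. $\square$
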